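\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title[Manifolds with dense embedded eigenvalues]{A short construction of
complete Riemannian manifolds with dense embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jitomirskaya and Liu that any countable
subset of the essential spectrum can be made to consist of eigenvalues of the
Laplacian on an asymptotically flat or hyperbolic manifold, with their curvature
bounds. The metric comes from one formula in the Pr\"ufer angles. One
integration by parts yields both the eigenvalues and the absolutely continuous
spectrum. The proof also covers the bottom of the spectrum.
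\end{abstract}

\maketitle

\section{Introduction and main results}

On a complete Riemannian manifold $(M_n,g)$ of dimension $n\ge2$, the closure of
the Laplace--Beltrami operator on $C_0^\infty(M_n)$ is a self-adjoint operator
$\Delta$ in $L^2(M_n,dv_g)$. Fix $K_0\ge0$ and put
\[
 m=\frac{n-1}{2},\qquad a=m\sqrt{K_0},\qquad\text{so that}\quad
 a^2=\frac{K_0}{4}(n-1)^2 .
\]
For the simply connected space of constant curvature $-K_0$, the spectrum of
$-\Delta$ is $[a^2,\infty)$ and contains no eigenvalues. A manifold whose radial
curvature $K(r)$ tends to $-K_0$ at infinity is called asymptotically flat if
$K_0=0$ and asymptotically hyperbolic if $K_0>0$. Jitomirskaya and Liu \cite{JL}
showed that such a manifold can have any prescribed countable set of embedded
eigenvalues, with $K(r)+K_0$ decaying almost as fast as $1/r$. The purpose of
this paper is to give a simpler proof of their theorem.

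\begin{theorem}\label{main}
Let $A\subset[a^2,\infty)$ be finite or countable, and let $C(r)>0$ be any
function on $(0,\infty)$ with $\lim_{r\to\infty}rC(r)=\infty$. There is a smooth
complete metric $g=dr^2+f(r)^2g_{S^{n-1}}$ on $\R^n$ such that
\begin{enumerate}
\item $\sigma(-\Delta)=\sigma_{\rm ess}(-\Delta)=\sigma_{\rm ac}(-\Delta)
      =[a^2,\infty)$;
\item every $\lambda\in A$ is an eigenvalue of $-\Delta$;
\item $|K(r)+K_0|<C(r)$ for all $r>0$;
\item if $A$ is finite, then $\sup_{r>0}r|K(r)+K_0|<\infty$.
\end{enumerate}
\end{theorem}

Taking $A$ dense and $C(r)=r^{-1/2}$, we get

\begin{corollary}
In every dimension $n\ge2$, the eigenvalues of an asymptotically flat or
asymptotically hyperbolic manifold can be dense in its absolutely continuous
spectrum.
\end{corollary}

\noindent{\bf Remark.}
\begin{enumerate}
\item Theorem \ref{main} contains Theorems 1.1, 1.3, 3.1 and 3.2 of \cite{JL}
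(numbered as in the arXiv version).
\item The endpoint $\lambda=a^2$ is allowed in the main statement of \cite{JL},
but the construction there is carried out for $\lambda>a^2$. The proof below
includes the endpoint. If $K_0=0$ and $0\in A$, the corresponding eigenfunction
is constant and the volume is finite.
\end{enumerate}

We recall the background. For $K_0>0$, Kumura \cite{Ku10} proved, under a
convexity assumption on the end, that $K+K_0=o(1/r)$ excludes eigenvalues above
$a^2$. He also gave an example with $K+K_0=O(1/r)$ and one such eigenvalue. For
one-dimensional Schr\"odinger operators, the first embedded eigenvalue is due to
von Neumann and Wigner \cite{vNW}, and dense sets of them to Naboko \cite{Na} and
Simon \cite{Si97}.

The proof in \cite{JL} glues together pieces of Wigner--von Neumann potentials.
Each piece makes one solution decay while finitely many others grow by a bounded
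factor. A double induction returns to every energy infinitely often and balances
the gains against the losses. The essential spectrum is then identified by a
theorem of Kumura \cite{Ku97}, and the absolutely continuous spectrum by its
stability under slowly decaying perturbations (see, e.g., \cite{CK}).

We treat all energies at once. Write $A=\{a^2+k_j^2\}$, and write the radial part
of $-\Delta-a^2$ as $-D^2+p'+p^2$, where $D=d/dr$. Outside a ball we take
\begin{equation}\label{idea}
 p(r)=-\frac2r\sum_j\chi(r-T_j)\cos2\theta_j(r).
\end{equation}
Here $\theta_j$ is the Pr\"ufer angle of the $j$th solution regular at the
origin, and the cutoff $\chi(r-T_j)$ turns on the $j$th term at a large radius
$T_j$. That term makes the $j$th solution $O(1/r)$. All other terms oscillate
against this solution and change its amplitude only by a bounded factor. At
almost every energy all the terms oscillate, so the solutions are bounded, and
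this gives the absolutely continuous spectrum. Finally, the form $p'+p^2$
supplies a positive solution at energy $a^2$. It rules out spectrum below $a^2$,
and it makes the endpoint simply the case $k_j=0$. Apart from textbook operator
theory, the only result we quote is that bounded solutions imply absolutely
continuous spectrum.

Defining a potential through its own Pr\"ufer angles is a known device; see
Remling \cite{Re}, Kiselev \cite{Ki} and Liu and Ong \cite{LO}. The closest work
is that of Lyu and Yang \cite{LY} on perturbed periodic Schr\"odinger operators.
They replace the piecewise construction by one in which each solution keeps
decaying once its energy has been introduced, and \eqref{idea} is a version of
that idea. Lemma \ref{osc} is a standard estimate of the type used in
\cite{KLS}, and small divisor arguments for sums of Wigner--von Neumann terms
appear in \cite{Lu}. The reduction to radial functions is as in \cite{Ku10,JL}.
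What we add is to apply \eqref{idea} to the logarithmic derivative of the
solution at the bottom of the spectrum, to recover the metric from it, and to
read all the spectral assertions off the one resulting estimate.

The one-dimensional results of \cite{JL} follow as well.

\begin{theorem}\label{line}
Let $\{\lambda_j\}$ be finitely or countably many distinct positive numbers, let
$\beta_j\in[0,\pi]$, and let $h>0$ satisfy $\lim_{x\to\infty}h(x)=\infty$. There
is $q\in C^\infty[0,\infty)$ with $|q(x)|\le h(x)/(1+x)$ such that each equation
$-y''+qy=\lambda_jy$ has a nonzero solution in $L^2(0,\infty)$ with
$y'(0)\cos\beta_j=y(0)\sin\beta_j$. For finitely many $\lambda_j$ one has also
$q(x)=O(1/x)$. The same holds on $\R$, without boundary conditions and with $|x|$
in place of $x$ in the bounds.
\end{theorem}

\section{Preparation}

We use the following form of the Gilbert--Pearson theorem \cite{GP}. A short
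proof is in \cite{Si96}.

\begin{theorem}\label{bounded}
Let $q$ be real, bounded and continuous on $[1,\infty)$, and let $H=-D^2+q$ in
$L^2(1,\infty)$ with the Dirichlet condition at $1$. If, for almost every $E>0$,
all solutions of $-y''+qy=Ey$ are bounded, then
$[0,\infty)\subset\sigma_{\rm ac}(H)$.
\end{theorem}

For a real $p\in C^\infty(0,\infty)$ and $k\ge0$, consider
\begin{equation}\label{schr}
 -y''+(p'+p^2)y=k^2y .
\end{equation}
If $y'=py-kz$ and $z'=ky-pz$, then $y$ solves \eqref{schr}. In the Pr\"ufer
variables $y=R\cos\theta$, $z=R\sin\theta$, $R>0$, this system reads
\begin{equation}\label{pruf}
 \theta'=k-p\sin2\theta,\qquad(\log R)'=p\cos2\theta .
\end{equation}
For $k>0$, every nonzero real solution of \eqref{schr} arises in this way, with
$z=(py-y')/k$. For $k=0$, the choice $\theta\equiv0$ gives the positive solution
$y=\exp\int p$.

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on
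$[1,\infty)$ and $0\le\chi'\le2$.

\begin{lemma}\label{osc}
Let $T\ge1$ and $\omega\ne0$, and let $\psi\in C^1[T,\infty)$ be real with
$|\psi'(x)-\omega|\le4x^{-1/2}$. Then
\[
 \left|\int_T^r\frac{\chi(x-T)}{x}\cos\psi(x)\,dx\right|
 \le\frac{11}{|\omega|\sqrt T}\qquad\text{for all }r\ge T.
\]
\end{lemma}

\begin{proof}
Let $b(x)=\chi(x-T)/x$. Since
$\omega\cos\psi=(\sin\psi)'+(\omega-\psi')\cos\psi$ and $b(T)=0$, integration by
parts gives
\[
 \left|\omega\int_T^rb\cos\psi\,dx\right|
 \le b(r)+\int_T^\infty|b'|\,dx+4\int_T^\infty x^{-3/2}\,dx
 \le\frac1T+\frac2T+\frac8{\sqrt T}.\qedhere
\]
\end{proof}

We turn to the geometry. For the metric $dr^2+f^2g_{S^{n-1}}$, put $F=f^m$ and
$s=F'/F$. The volume element is $F^2\,dr\,dv_{S^{n-1}}$, and for radial $u$
\begin{equation}\label{radial}
 -F\Delta u=-(Fu)''+(s'+s^2)Fu,\qquad
 K=-\frac{f''}{f}=-\frac{s'}{m}-\frac{s^2}{m^2}.
\end{equation}

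Let $f_0,F_0,s_0$ be these functions for the model space of curvature $-K_0$.
Thus $f_0(r)=\sinh(\sqrt{K_0}\,r)/\sqrt{K_0}$, or $f_0(r)=r$ if $K_0=0$. For
each $k\ge0$ the model space carries a smooth real radial function $\varphi_k$
with
\[
 -\Delta\varphi_k=(a^2+k^2)\varphi_k,\qquad\varphi_k(0)=1,
\]
and $\varphi_0>0$. To obtain it, average over rotations about the origin the
function $\cos kx_1$ in Euclidean space, or
$\operatorname{Re}x_n^{m+ik/\sqrt{K_0}}$ in the upper half-space model with
origin $(0,\dots,0,1)$. Set $p_0=(\log F_0\varphi_0)'$. By \eqref{radial},
\[
 p_0'+p_0^2=s_0'+s_0^2-a^2=m(m-1)f_0^{-2}.
\]
Since $f_0\ge r$, there is a constant $L>0$ such that $P=rp_0$ satisfies
$rP'=P-P^2+m(m-1)r^2f_0^{-2}\le-P^2/2$ wherever $|P|\ge L$. If $|P|\ge L$ at some
point, then $P$ blows up at a finite value of $\log r$, forward if $P<0$ and
backward if $P>0$. But $P$ is smooth on $(0,\infty)$. Hence $|p_0|<L/r$, so
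$p_0'=O(r^{-2})$, and for some $c_0$
\begin{equation}\label{p0}
 |p_0(r)|+|p_0'(r)|\le c_0/r\qquad(r\ge1).
\end{equation}

The next lemma recovers a metric from $p$.

\begin{lemma}\label{metric}
Let $T\ge1$, and let $\mu\ge1$ be nondecreasing on $[T,\infty)$. Suppose that
$p\in C^\infty(0,\infty)$ equals $p_0$ on $(0,T]$ and that
$|p(r)|+|p'(r)|\le\mu(r)/r\le1$ for $r\ge T$. Then there is a smooth $f>0$ on
$(0,\infty)$, equal to $f_0$ on $(0,T]$, such that
\begin{equation}\label{ric}
 s'+s^2=a^2+p'+p^2
\end{equation}
and $|K(r)+K_0|\le c_1\mu(r)/r$ for $r\ge T$. The constant $c_1>0$ depends only
on $n$ and $K_0$.
\end{lemma}

\begin{proof}
With $s=p+t$, equation \eqref{ric} becomes
\[
 t'=a^2-t^2-2pt .
\]
On $(0,T]$ it is solved by $t=s_0-p_0=-\varphi_0'/\varphi_0$. We claim that this
solution continues to all $r\ge T$, stays bounded there, and satisfies
$|t-a|\le c\mu(r)/r$, with bounds depending only on $n$ and $K_0$.

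If $K_0=0$, then $\varphi_0\equiv1$ and $t\equiv0=a$. Let $K_0>0$. Then
$t(T)>0$, because $(F_0^2\varphi_0')'=-a^2F_0^2\varphi_0<0$. Since
$s_0=a\coth(\sqrt{K_0}\,r)$ lies between $a$ and $a+m/r$, we also have
$|t(T)-a|\le(m+\mu(T))/T\le m+1$. For $r\ge T$, we have $t'>0$ when $t=0$ and
$t'<0$ when $t\ge a+2$. So $t$ exists for all $r\ge T$, and $0<t\le B:=a+m+2$.
Now $(t-a)'=-(t+a)(t-a)-2pt$, and therefore
\[
 |t(r)-a|\le\frac{m+\mu(T)}{T}\,e^{-a(r-T)}
 +2B\int_T^re^{-a(r-x)}\frac{\mu(x)}{x}\,dx\le c\,\frac{\mu(r)}{r},
\]
where we used $1/x\le(1+r-x)/r$ for $1\le x\le r$. This proves the claim.

Define $f(r)=f_0(T)\exp\bigl(\frac1m\int_T^rs\bigr)$. By \eqref{radial} and
\eqref{ric},
\[
 K+K_0=-\frac{p'+p^2}{m}+\frac{m-1}{m^2}(s+a)(s-a).
\]
As $|s-a|\le|p|+|t-a|$ and $s$ is bounded, the curvature estimate follows.
\end{proof}

\section{Simultaneous construction}

The main work is in the following one-dimensional statement. In this section
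$p_0$ may be any smooth real function on $(0,\infty)$ satisfying \eqref{p0}.

\begin{theorem}\label{constr}
Let $k_1,k_2,\dots$ be a finite or infinite sequence of distinct nonnegative
numbers. Let $\alpha_j\in\R$, with $\alpha_j=0$ if $k_j=0$, and let
$\lim_{r\to\infty}h(r)=\infty$. Then there are $T\ge1$, a real
$p\in C^\infty(0,\infty)$ and a nondecreasing $\mu\ge1$ on $[T,\infty)$, bounded
if the sequence is finite, such that
\begin{enumerate}
\item $p=p_0$ on $(0,T]$, and for $r\ge T$
\[
 |p(r)|+|p'(r)|\le\mu(r)/r,\qquad\mu(r)\le\min\{\sqrt r,h(r)\};
\]
\item the solutions of \eqref{pruf} with $k=k_j$ and $\theta(1)=\alpha_j$ satisfy
$R(r)=O(1/r)$ as $r\to\infty$;
\item for almost every $k>0$, every solution of \eqref{pruf} has $R$ bounded on
$[1,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1: definition of $p$.} Put
\[
 \delta_j=\min\bigl(\{2^{-j}\}\cup\{|k_j-k_i|:i<j\}\bigr),\qquad
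 \mu_j=3c_0+\sum_{i\le j}(12+4k_i).
\]
Choose $T_1<T_2<\cdots$ so large that
\begin{equation}\label{Tj}
 T_j\ge\delta_j^{-4},\qquad
 \mu_j\le\min\{\sqrt r,h(r)\}\quad\text{for all }r\ge T_j .
\end{equation}
Let $T=T_1$ and $\chi_j(r)=\chi(r-T_j)$. Set $p=p_0$ on $(0,1]$, and on
$[1,\infty)$ solve
\begin{equation}\label{system}
 p=(1-\chi_1)p_0-\frac2r\sum_j\chi_j\cos2\theta_j,\qquad
 \theta_j'=k_j-p\sin2\theta_j,\qquad\theta_j(1)=\alpha_j .
\end{equation}
If only the indices $j\le N$ are kept, this is a system for
$\theta_1,\dots,\theta_N$ with a smooth bounded right-hand side, so it has a
unique global solution. By uniqueness, keeping more indices does not change $p$
on $[1,T_{N+1}]$. Since $T_j\ge16^j$, this defines a smooth $p$, and with it all
the $\theta_j$.

For $r\ge T$, let $N$ be the largest index with $T_N\le r$, and put
$\mu(r)=\mu_N$. By \eqref{p0} and \eqref{Tj},
\begin{equation}\label{small}
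 |p(r)|\le(c_0+2N)/r\le\mu(r)/r\le r^{-1/2}.
\end{equation}
In particular $|\theta_j'|\le k_j+1$. So the $j$th term of the sum in
\eqref{system} contributes at most $(12+4k_j)/r$ to $|p|+|p'|$, and
$(1-\chi_1)p_0$ contributes at most $3c_0/r$. This proves (1).

\smallskip
{\it Step 2: the amplitudes.} Let $k\ge0$ and let $(R,\theta)$ solve
\eqref{pruf}. Inserting \eqref{system} into $(\log R)'=p\cos2\theta$ gives, for
$r\ge1$,
\begin{equation}\label{logR}
 \log R(r)=O(1)-\sum_jI_j(r),
\end{equation}
where
\[
 I_j(r)=\int_1^r\frac{\chi_j(x)}{x}
 \bigl(\cos2(\theta_j-\theta)+\cos2(\theta_j+\theta)\bigr)\,dx .
\]
By \eqref{small}, the derivative of $2(\theta_j\pm\theta)$ differs from
$2(k_j\pm k)$ by at most $4x^{-1/2}$ for $x\ge T$. Also $k_j+k\ge|k_j-k|$. Hence,
if $k_j\ne k$, Lemma \ref{osc} and \eqref{Tj} give
\[
 \sup_r|I_j(r)|\le\frac{11}{|k_j-k|\sqrt{T_j}}\le\frac{11\,\delta_j^2}{|k_j-k|}.
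\]
Since $\sum_j\delta_j\le1$, the terms with $k_j\neq k$ contribute $O(1)$ in total
to \eqref{logR}, provided that
\begin{equation}\label{good}
 |k_j-k|\ge\delta_j\quad\text{for all but finitely many }j .
\end{equation}

By the Borel--Cantelli lemma, almost every $k$ satisfies \eqref{good} and differs
from all the $k_j$. This proves (3).

Each $k=k_l$ also satisfies \eqref{good}, by the definition of $\delta_j$ for
$j>l$. For $\theta=\theta_l$ the one remaining term is
\[
 I_l(r)=\int_1^r\frac{\chi_l(x)}{x}(1+\cos4\theta_l)\,dx .
\]
If $k_l>0$, it equals $\log r+O(1)$ by Lemma \ref{osc}. If $k_l=0$, then
$\theta_l\equiv0$ and it equals $2\log r+O(1)$. In both cases $R=O(1/r)$, which
proves (2).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{line}}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A$ is nonempty. Write $A=\{a^2+k_j^2\}$ with distinct
$k_j\ge0$, and let $p_0=(\log F_0\varphi_0)'$. The function $F_0\varphi_{k_j}$
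solves \eqref{schr} with $p=p_0$ and $k=k_j$. Let $\alpha_j$ be its Pr\"ufer
angle at $r=1$; if $k_j=0$, this angle is $0$ by the definition of $p_0$. Apply
Theorem \ref{constr} with $h(r)=rC(r)/(2c_1)$, and then Lemma \ref{metric}.

The resulting metric agrees with the model metric for $r\le T$, so it is smooth
at the origin. It is complete because $r$ is the distance from the origin. We
have $K=-K_0$ for $r\le T$, and
\[
 |K(r)+K_0|\le c_1\mu(r)/r\le C(r)/2\qquad(r\ge T).
\]
As $\mu$ is bounded when $A$ is finite, this proves (3) and (4).

For $k\ge0$, continue $F_0\varphi_k$ from $(0,T]$ to a solution $y_k$ of
\eqref{schr} on $(0,\infty)$, and put $u_k=y_k/F$. This function equals
$\varphi_k$ for $r\le T$, so it is smooth on $\R^n$ and not identically zero. By
\eqref{radial} and \eqref{ric},
\[
 -\Delta u_k=(a^2+k^2)u_k,\qquad
 \int u_k^2\,dv_g=|S^{n-1}|\int_0^\infty y_k^2\,dr .
\]
For $k=k_j$ the last integral is finite by Theorem \ref{constr}(2). By essential
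self-adjointness, $u_{k_j}$ lies in the domain of $\Delta$. This proves (2).

The function $y_0$ is a positive multiple of $\exp\int_1^rp$, so $u_0>0$. For
$v\in C_0^\infty(\R^n)$, integration by parts gives
\[
 \int\bigl(|\nabla v|^2-a^2|v|^2\bigr)\,dv_g
 =\int u_0^2\,|\nabla(v/u_0)|^2\,dv_g\ge0 .
\]
Thus $\sigma(-\Delta)\subset[a^2,\infty)$.

It remains to show that $[a^2,\infty)\subset\sigma_{\rm ac}(-\Delta)$. The radial
functions reduce $\Delta$. Multiplication by $F$ turns the radial part of
$-\Delta-a^2$ into a self-adjoint realization $H_{\rm rad}$ of $-D^2+p'+p^2$ in
$L^2(0,\infty)$. Let $H$ be the Dirichlet realization on $(1,\infty)$, and let
$H_-$ be any self-adjoint realization on $(0,1)$. Both $H_{\rm rad}$ and
$H_-\oplus H$ extend the operator defined on $C_0^\infty((0,1)\cup(1,\infty))$,
which has finite deficiency indices. Their resolvents therefore differ by an
operator of finite rank, so they have the same absolutely continuous spectrum
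\cite[Theorem XI.9]{RS}. By Theorem \ref{constr}(3) and Theorem \ref{bounded},
$[0,\infty)\subset\sigma_{\rm ac}(H)$. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Apply Theorem \ref{constr} with $p_0=0$, $k_j=\sqrt{\lambda_j}$ and $h/2$ in
place of $h$. For $\alpha_j$ take the Pr\"ufer angle at $1$ of a nonzero real
solution of $-y''=\lambda_jy$ satisfying the $j$th boundary condition. Then
$q=p'+p^2$ vanishes on $(0,T]$, and $|q(x)|\le\mu(x)/x\le h(x)/(1+x)$ for
$x\ge T$. The solutions are $O(1/x)$, and so is $q$ when $\mu$ is bounded. For
the whole line, take all $\beta_j=0$ and extend $q$ and the solutions evenly.
\end{proof}

\end{document}
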